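\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathbf a}
\newcommand{\fb}{\mathbf b}
\newcommand{\fc}{\mathbf c}
\newcommand{\fd}{\mathbf d}
\newcommand{\fv}{\mathbf v}
\newcommand{\fw}{\mathbf w}
\newcommand{\fx}{\mathbf x}
\newcommand{\fy}{\mathbf y}

\begin{document}

\title{Quantum isomorphic matroids and partitions into nonbases}
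\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Corey, Schmidt and Wack that quantum isomorphic matroids need not be isomorphic. We use their two matroids of rank $3$ on $18$ elements. One ground set is a disjoint union of nonbases, and the other is not, because $9$ is odd. The quantum strategy wins because, in each round, the two answers come from the two questions by a single permutation of the ground set.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is determined by any one of several families of subsets of its ground set, such as its bases, its circuits or its nonbases. For each such family, Corey, Schmidt and Wack \cite{CSW} introduced a nonlocal game in which two players try to convince a referee that two given matroids are isomorphic. The matroids are called \emph{quantum isomorphic} when players who share entanglement can do so with certainty. Our purpose is to simplify the proof of the following result, which is \cite[Thm.~B and Thm.~4.5]{CSW}.

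\begin{introthm}[cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
There are two nonisomorphic matroids of rank $3$ on $18$ elements whose nonbasis isomorphism game has a perfect quantum commuting strategy.
\end{introthm}

The proof in \cite{CSW} constructs the two matroids $P$ and $Q$ from the cyclic flat axioms of Bonin and de Mier \cite{BdM}. It imports a perfect strategy for the magic square game, converts it to a strategy for the matroid game, and checks the latter in four cases. It then shows, by a second case analysis, that a certain $9$-element restriction of $Q$ does not occur in $P$.

We keep the same matroids and replace each case analysis by one observation.
\begin{itemize}
\item The ground set of $Q$ can be partitioned into nonbases. That of $P$ cannot, since it has a $9$-element subset that meets every nonbasis in an even number of elements.
\item In any round, the players' measurement outcomes extend to one change of signs on the whole ground set. This is a permutation, so it preserves the equalities that the referee tests.
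\end{itemize}
Basis exchange and the magic square are verified directly. The only outside result we use is that commuting Hermitian matrices are simultaneously diagonalizable.

Several ingredients come from earlier work. The matrices in Lemma~\ref{lem:square} are the square of Mermin \cite{Mermin} and Peres \cite{Peres}, and our parity count is of the same kind as their proof that the square has no scalar solution. The players' rule, to multiply the question by the measured signs, is that of \cite{CSW}. It goes back to the work of Atserias et al.\ \cite{AMRSSV} on graphs, which builds on the constraint system games of Cleve and Mittal \cite{CM} and is related to the construction of Cai, F\"urer and Immerman \cite{CFI}. The graphs in \cite{AMRSSV} are told apart by their independence numbers, and Dawar and Wilsenach \cite{DW} tell apart variants of the graphs in \cite{CFI} by counting perfect matchings. Our invariant is in a similar spirit, but we have not seen it applied to $P$ and $Q$.

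We fix terminology in \S\ref{sec:prelim} and prove Theorem~\ref{thm:intro} in \S\ref{sec:pair}. In \S\ref{sec:further}, which is independent of that proof, we record brief arguments for two general properties of the game from \cite{CSW}.

\section{Matroids and the isomorphism game}\label{sec:prelim}

This section contains the definitions we need and one standard lemma. For background on matroids, see \cite{Oxley}.

\subsection{Matroids of rank three}
A \emph{matroid} $M$ of rank $r$ is a finite set $E(M)$ with a nonempty family of $r$-subsets, called \emph{bases}, having the exchange property: if $A$ and $B$ are bases and $a\in A\setminus B$, then $(A\setminus\{a\})\cup\{b\}$ is a basis for some $b\in B\setminus A$. The other $r$-subsets form the family $\NB(M)$ of \emph{nonbases}. An \emph{isomorphism} is a bijection of ground sets that carries the bases onto the bases, and hence the nonbases onto the nonbases.

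\begin{lemma}\label{lem:triples}
Let $E$ be a finite set with $|E|\geq 4$, and let $\cN$ be a family of $3$-subsets of $E$, no two of which share two elements. Then $\cN$ is the family of nonbases of a rank $3$ matroid on $E$.
\end{lemma}

\begin{proof}
Call the triples outside $\cN$ bases. Of two distinct triples sharing two elements, at least one is a basis; in particular, bases exist. Let $A,B$ be bases and $a\in A\setminus B$. The triples $(A\setminus\{a\})\cup\{b\}$ with $b\in B\setminus A$ all share two elements. If there are at least two of them, one is therefore a basis. If there is only one, it is $B$.
\end{proof}

\subsection{The game}
We follow \cite[\S3]{CSW}. Let $M$ and $N$ be matroids with distinguished families of subsets $\cS(M)$ and $\cS(N)$. In \S\ref{sec:pair} these are the nonbases. We assume that $\cS$ \emph{covers} both matroids, meaning that each element lies in a distinguished set. A \emph{pointed set} of $M$ is a pair $\fa=(S_\fa,p_\fa)$ with $p_\fa\in S_\fa\in\cS(M)$, and $\cS_\bullet(M)$ is the set of these pairs. The four-valued function $\rel(\fa,\fb)$ records which of the two equalities
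\[
S_\fa=S_\fb, \qquad p_\fa=p_\fb
\]
hold.

In the \emph{$(M,N,\cS)$--isomorphism game}, Alice and Bob each receive a question from the disjoint union $\cS_\bullet(M)\sqcup\cS_\bullet(N)$, and each must answer with a pointed set of the other matroid. Write $\fc\in\cS_\bullet(M)$ and $\fv\in\cS_\bullet(N)$ for Alice's question and answer, in whichever order they occur. Define $\fd\in\cS_\bullet(M)$ and $\fw\in\cS_\bullet(N)$ likewise for Bob. The players win if
\begin{equation}\label{eq:win}
\rel(\fc,\fd)=\rel(\fv,\fw).
\end{equation}

A \emph{quantum commuting strategy} consists of a unit vector $\psi$ in a Hilbert space $H$ and positive operators $A_{\fa\fx}$, $B_{\fb\fy}$ on $H$ such that $\sum_\fx A_{\fa\fx}=\sum_\fy B_{\fb\fy}=I$ for all questions $\fa,\fb$, and every $A_{\fa\fx}$ commutes with every $B_{\fb\fy}$. The questions $\fa,\fb$ receive the answers $\fx,\fy$ with probability $\langle\psi,A_{\fa\fx}B_{\fb\fy}\psi\rangle$. The strategy is \emph{perfect} if losing answers always have probability zero. If there is such a strategy, $M$ and $N$ are \emph{$\cS$-quantum isomorphic}.

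\section{A quantum isomorphic pair}\label{sec:pair}

We first define the two matroids. We then show that they are not isomorphic, and finally we give the strategy.

\subsection{The matroids $P$ and $Q$}
Arrange $V=\{1,\dots,9\}$ in a $3\times3$ grid, and call its rows $123$, $456$, $789$ and columns $147$, $258$, $369$ the \emph{lines}. Put $s_{789}=-1$, and $s_L=1$ for the other five lines $L$.

Let $E=V\times\{\pm1\}$, and abbreviate $(i,\pm1)$ to $i^\pm$. A \emph{lift} of a line $L$ is a triple $\{(i,\varepsilon_i): i\in L\}\subset E$, and its \emph{sign} is $\prod_{i\in L}\varepsilon_i$. Define $P$ and $Q$ on the ground set $E$ by
\begin{align*}
\NB(P)&=\{\text{lifts of a line $L$ that have sign } 1\},\\
\NB(Q)&=\{\text{lifts of a line $L$ that have sign } s_L\}.
\end{align*}
In either family, two elements of a triple determine the line, and then the prescribed sign determines the third element. So $P$ and $Q$ are rank $3$ matroids by Lemma~\ref{lem:triples}, and the nonbases cover both. They are the matroids of the same names in \cite[\S4.3]{CSW}.

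\begin{theorem}\label{thm:main}
The matroids $P$ and $Q$ are not isomorphic, but they are $\NB$-quantum isomorphic.
\end{theorem}

\subsection{Partitions into nonbases}
The first assertion follows from the next proposition.

\begin{proposition}\label{prop:partition}
The set $E$ is a disjoint union of nonbases of $Q$, but not of nonbases of $P$.
\end{proposition}

\begin{proof}
The six nonbases
\[
1^+2^+3^+,\quad 4^+5^+6^+,\quad 7^-8^-9^-,\qquad
1^-4^-7^+,\quad 2^-5^-8^+,\quad 3^-6^-9^+
\]
of $Q$ partition $E$. Every nonbasis of $P$ contains an even number of the elements $1^-,\dots,9^-$. So does every disjoint union of them, whereas $E$ contains all nine.
\end{proof}

\subsection{The strategy}
For a line $L$, let $\Sigma_L$ be the set of $t\in\{\pm1\}^L$ with $\prod_{i\in L}t_i=s_L$. We use the Mermin--Peres square in the following form.

\begin{lemma}\label{lem:square}
There are orthogonal projections $\Pi_{L,t}$ on $\C^4$, indexed by the lines $L$ and the vectors $t\in\Sigma_L$, such that
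\begin{enumerate}
\item $\sum_{t\in\Sigma_L}\Pi_{L,t}=I$ for each line $L$, and
\item $\Pi_{L,t}\Pi_{K,u}=0$ unless $t$ and $u$ agree on $L\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, so that $X^2=Z^2=I$ and $XZ=-ZX$. Set
\[
\begin{pmatrix}T_1&T_2&T_3\\T_4&T_5&T_6\\T_7&T_8&T_9\end{pmatrix}
=
\begin{pmatrix}
X\otimes I& I\otimes Z& X\otimes Z\\
I\otimes X& Z\otimes I& Z\otimes X\\
X\otimes X& Z\otimes Z& XZ\otimes ZX
\end{pmatrix}.
\]
Each $T_i$ is real and symmetric with $T_i^2=I$. For each line $L=\{i<j<k\}$ we read off $T_iT_j=s_LT_k$; the one minus sign comes from $T_7T_8=XZ\otimes XZ=-T_9$. Transposing gives $T_jT_i=s_LT_k$, so the three matrices on a line commute.

Hence $\C^4$ is the orthogonal sum of the joint eigenspaces $\{z: T_iz=t_iz \text{ for all } i\in L\}$, where $t\in\{\pm1\}^L$. Let $\Pi_{L,t}$ be the orthogonal projection onto the space indexed by $t$. Since the three matrices multiply to $s_LI$, this space is zero unless $t\in\Sigma_L$, which gives (1). If $t_i\neq u_i$ for some $i\in L\cap K$, then the ranges of $\Pi_{L,t}$ and $\Pi_{K,u}$ lie in different eigenspaces of $T_i$. They are therefore orthogonal, which gives (2).
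\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:partition}, it remains to give a perfect strategy. A sign vector $t$ acts by $(i,\varepsilon)\mapsto(i,t_i\varepsilon)$ wherever $t_i$ is defined. If $t\in\Sigma_L$, this multiplies the sign of each lift of $L$ by $s_L$. So if $\fa$ is a pointed nonbasis of one matroid that lifts $L$, then $t\fa$ is a pointed nonbasis of the other, and we regard it as such. Distinct $t$ give distinct $t\fa$.

Let $H$ be the space of complex $4\times4$ matrices with $\langle U,W\rangle=\frac14\tr(U^*W)$, and let $\psi=I$. For questions $\fa$ and $\fb$ that lift $L$ and $K$, define
\[
A_{\fa,t\fa}(W)=\Pi_{L,t}W \quad (t\in\Sigma_L),
\qquad
B_{\fb,u\fb}(W)=W\Pi_{K,u} \quad (u\in\Sigma_K),
\]
and assign the zero operator to all other answers. These operators are orthogonal projections on $H$. For each question they sum to the identity by Lemma~\ref{lem:square}(1), and left multiplications commute with right multiplications. So we have a strategy, and it returns the answers $t\fa$ and $u\fb$ with probability $\frac14\tr(\Pi_{L,t}\Pi_{K,u})$.

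Suppose that this probability is nonzero. By Lemma~\ref{lem:square}(2), $t$ and $u$ have a common extension $g\in\{\pm1\}^V$. This $g$ acts on $E$ as an involution, and the answers are $g\fa$ and $g\fb$. Thus $\fv=g\fc$ and $\fw=g\fd$, whichever matroids the questions came from. A permutation of $E$ preserves equality and inequality of elements and of subsets, so \eqref{eq:win} holds.
\end{proof}

\begin{remark}
Under $H\cong\C^4\otimes\C^4$, this is a tensor product strategy with a maximally entangled state. Note also that the last paragraph of the proof uses only that the players obtain $t\in\Sigma_L$ and $u\in\Sigma_K$ that agree on $L\cap K$. This is exactly the winning condition of the linear system game. The same paragraph therefore proves the general statement \cite[Thm.~4.4]{CSW}, in which the lines are the nonbases of any rank $3$ sparse paving matroid and the signs $s_L$ are such that this game has a perfect quantum strategy.
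\end{remark}

\section{Two general properties of the game}\label{sec:further}

We close with direct proofs of \cite[Thms.~A and~C]{CSW}. Here $\cS$ is any \emph{isomorphism structure} covering $M$ and $N$. This means that a bijection $E(M)\to E(N)$ is an isomorphism exactly when it carries $\cS(M)$ onto $\cS(N)$.

The first proof condenses the one in \cite{CSW}. We add a hypothesis that is needed because pointed sets do not detect the empty set. For example, a single loop and a single coloop have the same pointed flats.

\begin{proposition}
Assume that $\emptyset$ belongs to both or neither of $\cS(M)$ and $\cS(N)$. Then $M$ and $N$ are isomorphic if and only if the game has a perfect deterministic strategy.
\end{proposition}

\begin{proof}
Given an isomorphism, the players win by applying it or its inverse. Conversely, take a perfect deterministic strategy. Asking equal questions shows that both players use the same answer function $f$. Asking $\fa$ and $f(\fa)$ shows that $f(f(\fa))=\fa$. So $f$ restricts to a bijection $\cS_\bullet(M)\to\cS_\bullet(N)$ that preserves $\rel$. Hence $f(S,p)=(\sigma(S),\varphi(p))$, where $\varphi$ is a bijection of the ground sets and $\sigma$ is a bijection of the nonempty distinguished sets. As $f$ maps the pointed sets on $S$ onto those on $\sigma(S)$, we get $\sigma(S)=\varphi(S)$. Thus $\varphi$ carries $\cS(M)$ onto $\cS(N)$.
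\end{proof}

The second proof adapts the double count for graphs in \cite[\S4.1]{AMRSSV}, and it avoids the isomorphism algebras used in \cite{CSW}.

\begin{proposition}
If $M$ and $N$ are $\cS$-quantum isomorphic, then $|E(M)|=|E(N)|$.
\end{proposition}

\begin{proof}
Fix a perfect strategy. For each $p\in E(M)$ and each $q\in E(N)$, choose $\fa_p\in\cS_\bullet(M)$ with point $p$ and $\fb_q\in\cS_\bullet(N)$ with point $q$. Send $\fa_p$ to Alice and $\fb_q$ to Bob. By \eqref{eq:win}, Alice's answer has point $q$ exactly when Bob's has point $p$. Let $m_{pq}$ be the probability of this event. The distribution of each player's answer depends only on that player's question, so $\sum_q m_{pq}=1$ for each $p$, and $\sum_p m_{pq}=1$ for each $q$. Therefore $|E(M)|=\sum_{p,q}m_{pq}=|E(N)|$.
\end{proof}

\end{document}
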